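# Testing extremal graphical models: a Kullback–Leibler divergence test and the limits of testability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extremal graphical models describe the joint tail of a random vector through conditional independence. We determine which of these models can be tested without parametric assumptions. For trees, and more generally for block graphs, we construct a goodness-of-fit test from the Kullback–Leibler divergence between cell frequencies of exceedances. The test uses only ranks, has a chi-squared null limit without any smoothness of the exponent measure, and is consistent against every alternative. We then show that nothing more can be tested. For an arbitrary connected graph, no test has power above its size against a model that is Markov with respect to the graph obtained by completing its blocks. Among models with positive continuous densities, a consistent test of pointwise asymptotic level exists if and only if the graph is a block graph. The blocks of an extremal graph can be estimated consistently, but in dimension at least four the graph itself cannot.

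*Keywords:* extremal conditional independence; goodness-of-fit test; multivariate Pareto distribution; block graph; ranks

## 1 Introduction

When a flood passes three gauges along a river, a hydrologist may ask whether the first gauge says anything about the third once the second is known. Similar questions arise on whole river networks (Asadi et al., 2015) and in the propagation of large financial losses. Engelke and Hitz (2020) made them precise by introducing extremal conditional independence and the associated graphical models; see Engelke et al. (2024) for a review. A sparse graph is a strong assumption on the joint tail, and one would like to check it against data.

Existing methods either take the type of graph for granted or work in a parametric family. Engelke and Volgushev (2022) recover the graph non-parametrically under the assumption that it is a tree. For general graphs, the structure learning method of Engelke et al. (2021) and the conditional independence test of Engelke et al. (2025) use the Hüsler–Reiss model. Partial tail correlation (Gong et al., 2024) measures a different, linear notion of association. To our knowledge, there is no non-parametric test of an extremal graphical model with proven level and consistency, and it is not known for which graphs such a test exists.

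There is reason for doubt. Shah and Peters (2020) proved that a test of ordinary conditional independence given a continuous variable has no power beyond its size; see also Neykov et al. (2021), and Sutherland (2026) for the question of pointwise testability. Extremal models, however, are homogeneous, and this changes the answer.

Let $G$ be a connected graph. Its *blocks* are the maximal connected subgraphs that have no cut vertex of their own. Write $\overline G$ for the graph in which every block is made complete. If $G=\overline G$, as for a tree, then $G$ is a *block graph*. Our main result is that **the testable part of the model with graph $G$ is exactly the model with graph $\overline G$**. Every departure from the latter is detected by one explicit test, and no other departure is detected by any uniformly valid test.

The test builds on the idea of Engelke, Naveau and Zhou (2026). To compare two samples, they partition the exceedance region of a homogeneous risk functional and compute the symmetrized Kullback–Leibler (KL) divergence between the cell frequencies. We take as risk functional the coordinate at a cut vertex. We partition the angles on its two sides separately, and compare the resulting table with the product of its margins. In the two-sample problem, estimating the marginal distributions destroys the chi-squared limit. Here their effect cancels, and no bootstrap is needed.

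The negative results adapt the device of Shah and Peters (2020), who hide information in the low-order digits of a conditioning variable. Homogeneity rules this out for a single variable, and a graph imposes many conditional independence statements at once. We hide information in fast oscillations of the ratios along edges, and use cycles to make all edges of a block carry the same information.

Section 2 introduces the test and its theory, first for known and then for unknown margins. Section 3 gives the impossibility results and the classification. Proofs are in the Appendix.

## 2 A KL divergence test for extremal graphical models

Let $V=\{1,\dots,d\}$ with $d\ge3$. Let $\tilde X$ be a random vector with continuous margins $F_j$, and put $X_j=1/\{1-F_j(\tilde X_j)\}$.

### 2.1 Background on extremal conditional independence

The vector $X$ is multivariate regularly varying if $xP(X/x\in\cdot)$ converges vaguely on $[0,\infty]^d\setminus\{0\}$ as $x\to\infty$. The limit $\nu$ is an exponent measure: it is homogeneous of order $-1$ and $\nu(x_j>1)=1$ for all $j$. For $c\in V$, the restriction of $\nu$ to $\{x_c>1\}$ is a probability measure. Under it, $x_c$ is standard Pareto and independent of the *extremal function* $W^c=x/x_c$, and $EW^c_j\le1$.

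We describe densities in the coordinates $z=\log x$. Let $L=\{z\in\mathbb R^d:\max_jz_j>0\}$, and let $\mathcal L$ be the set of positive continuous functions $\lambda$ on $\mathbb R^d$ with
$$\lambda(z+t\mathbf 1)=e^{-t}\lambda(z)\quad(t\in\mathbb R),\qquad \int_L\lambda<\infty .$$
Put $h_j(\lambda)=\log\int_{z_j>0}\lambda$. The translate $\lambda(\cdot+h(\lambda))$ is the density of an exponent measure, and we call it the *standardized* version of $\lambda$. The multivariate Pareto law $P_\lambda$ is the law of $Y=\exp(Z)$, where $Z$ has density proportional to $\lambda(z+h(\lambda))1_L(z)$. These are the models of Engelke and Hitz (2020).

For standardized $\lambda$ and non-empty $I\subset V$, obtain $\lambda_I$ by integrating out the coordinates outside $I$. For disjoint non-empty $A,B,C\subset V$, extremal conditional independence $A\perp_eB\mid C$ means that
$$\lambda_{A\cup B\cup C}\,\lambda_C=\lambda_{A\cup C}\,\lambda_{B\cup C}\quad\text{almost everywhere}.$$
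For $C=\{c\}$ this says that $W^c_A$ and $W^c_B$ are independent.

In the graph $G(\lambda)$, two vertices $v,w$ are not joined if they are conditionally independent given the others. Equivalently,
$$\lambda(z)\lambda(z^{vw})=\lambda(z^v)\lambda(z^w)\quad\text{for all }z,z'\in\mathbb R^d,\tag{1}$$
where a superscript lists the coordinates of $z$ that are replaced by those of $z'$. This condition is unaffected by standardization. The graph $G(\lambda)$ is always connected (Engelke and Hitz, 2020). The model of a connected graph $G$ is
$$\mathcal M(G)=\{\lambda\in\mathcal L:G(\lambda)\subset G\}.$$
By the Hammersley–Clifford theorem (Lauritzen, 1996, Theorem 3.9), each $\lambda\in\mathcal M(G)$ is a product of functions of the cliques of $G$. Hence $A\perp_eB\mid C$ whenever $C$ separates $A$ from $B$ in $G$.

The blocks and cut vertices of $G$ form a tree (Diestel, 2017, Section 3.1). We can therefore order the vertex sets $Q_1,\dots,Q_m$ of the blocks so that, for $\ell\ge2$, the set $Q_\ell$ meets $V_{\ell-1}=Q_1\cup\dots\cup Q_{\ell-1}$ in a single vertex $c_\ell$. Fix any $c_1\in Q_1$. Put $A_\ell=Q_\ell\setminus\{c_\ell\}$ and, for $\ell\ge2$, $B_\ell=V_{\ell-1}\setminus\{c_\ell\}$. Our null hypothesis is
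$$H_0:\quad W^{c_\ell}_{A_\ell}\text{ and }W^{c_\ell}_{B_\ell}\text{ are independent for }\ell=2,\dots,m.\tag{2}$$

**Proposition 1.** *A function $\lambda\in\mathcal L$ belongs to $\mathcal M(\overline G)$ if and only if its exponent measure satisfies $H_0$.*

This is a form of the known factorization on trees and block graphs (Engelke and Hitz, 2020; Segers, 2020; Asenova and Segers, 2023). Hypothesis (2) makes sense for every exponent measure, and Theorems 2 and 3 below do not require a density. In the rest of this section, $m\ge2$.

### 2.2 The test statistic

Let $\tilde X_1,\dots,\tilde X_n$ be independent copies of $\tilde X$. Let $R_{ij}$ be the rank of $\tilde X_{ij}$ within the $j$th coordinate, counted from the largest value. Fix $\ell\ge2$ and write $(A,B,c)=(A_\ell,B_\ell,c_\ell)$. The $k$ exceedances of the risk functional $x\mapsto x_c$ have indices $\mathcal I=\{i:R_{ic}\le k\}$. The true and estimated angles are
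$$S_{ij}=\frac{X_{ij}}{X_{ij}+X_{ic}},\qquad \hat S_{ij}=\frac{R_{ic}}{R_{ic}+R_{ij}},\qquad j\in A\cup B .$$

Choose partitions $E_1,\dots,E_{K_\ell}$ of $\mathbb R^A$ and $E'_1,\dots,E'_{K'_\ell}$ of $\mathbb R^B$ into Borel sets of positive Lebesgue measure. We require that $E_1$ and $E'_1$ are lower orthants, that is, products of intervals $(-\infty,s_j]$.

Before assigning an angle to a cell, we add the noise $\xi_i=\sigma(\tau+\zeta_i)$, where $\sigma>0$ is fixed. The vector $\tau$ is uniform on $[-1,1]^{A\cup B}$ and the $\zeta_i$ are standard normal vectors. They are independent of each other and of the data, and are drawn anew for each $\ell$. The $\zeta_i$ protect against mass near the cell boundaries. The common shift $\tau$ makes a finite partition sensitive to every alternative, a device borrowed from Bierens (1990) and Jitkrittum et al. (2017).

Define
$$\hat p_{ab}=\frac1k\sum_{i\in\mathcal I}1\{\hat S_i+\xi_i\in E_a\times E'_b\},\qquad \hat q_{ab}=\hat p_{a\cdot}\,\hat p_{\cdot b},\tag{3}$$
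where a dot denotes summation, and
$$\hat D_\ell=\sum_{a,b}(\hat p_{ab}-\hat q_{ab})(\log\hat p_{ab}-\log\hat q_{ab}).\tag{4}$$
Set $\hat D_\ell=0$ if a cell is empty, an event whose probability will tend to zero.

**Algorithm 1** (KL test of the graph $G$ at level $\alpha$).

1. Find the blocks of $G$ and the triples $(A_\ell,B_\ell,c_\ell)$.
2. For $\ell=2,\dots,m$, compute the table (3) and the divergence (4).
3. Put $\hat T_n=k\sum_{\ell=2}^m\hat D_\ell$ and $\mathrm{df}=\sum_{\ell=2}^m(K_\ell-1)(K'_\ell-1)$.
4. Reject if $\hat T_n$ exceeds the $(1-\alpha)$-quantile of $\chi^2(\mathrm{df})$.

**Example 1.** The blocks of a tree are its $d-1$ edges. If each partition consists of an orthant and its complement, the test combines $d-2$ tables of size $2\times2$, and $\mathrm{df}=d-2$.

### 2.3 Asymptotic theory for known margins

Write $p^\circ_{ab}$, $q^\circ_{ab}$ and $T_n^\circ$ for the quantities computed from $S_i$ in place of $\hat S_i$. To cover uniform level and local alternatives, we allow the law of $\tilde X$ to depend on $n$.

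**Assumption 1.** We have $k=k_n\to\infty$ and $k/n\to0$. The measures $(n/k)P\{(k/n)X\in\cdot\}$ converge vaguely to an exponent measure $\nu$.

For a fixed law, the convergence follows from multivariate regular variation. The dependence that remains at a finite threshold is measured by
$$\Delta_\ell(x)=\sup_{f,g}\big|\operatorname{Cov}\{f(S_{A_\ell}),g(S_{B_\ell})\mid X_{c_\ell}>x\}\big|,\qquad \delta_n=\sqrt k\,\max_{\ell\ge2}\ \sup_{x\ge n/(2k)}\Delta_\ell(x),$$
where $f$ and $g$ are 1-Lipschitz for the maximum norm. Suppose that $H_0$ holds and that the conditional law of $S$ is within $a(x)$ of its limit in total variation or Wasserstein distance, with $a$ decreasing. Then $\Delta_\ell(x)=O(a(x))$. Thus $\delta_n\to0$ is a second-order condition of the usual kind.

**Theorem 2.** *Let Assumption 1 hold.*

*(a) If $\nu$ satisfies $H_0$ and $\delta_n\to0$, then $T^\circ_n\stackrel d\to\chi^2(\mathrm{df})$.*

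*(b) If $\nu$ violates $H_0$, then $T_n^\circ/k$ converges in probability to an almost surely positive random variable.*

The tables use overlapping sets of observations. The ordering of the blocks nevertheless makes their divergences asymptotically independent.

### 2.4 Asymptotic theory for unknown margins

Ranks perturb the cell frequencies by terms of order $k^{-1/2}$, which is the order of the sampling error. Under $H_0$ they perturb $\hat p_{ab}$ and $\hat q_{ab}$ equally to this order.

**Theorem 3.** *Let Assumption 1 hold. Then both statements of Theorem 2 hold for $\hat T_n$. Moreover, if $\nu$ satisfies $H_0$ and $\delta_n=O(1)$, then $\hat T_n-T_n^\circ\stackrel P\to0$.*

The last statement shows that unknown margins cost no power against alternatives that approach $H_0$ at rate $k^{-1/2}$. Gaussian limits for rank-based tail estimators usually require a differentiable tail dependence function (Einmahl et al., 2012). Here the angular measure of $\nu$ may be discrete, singular, or have mass on the faces of the simplex.

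For a test $\varphi_n$ with values in $[0,1]$, let $E_\lambda\varphi_n$ be its rejection probability under $n$ independent observations from $P_\lambda$.

**Corollary 4.** *Let $\varphi_n$ be the test of Algorithm 1, with $k\to\infty$ and $k=o(n^{4/5})$. Then*
$$\sup_{\lambda\in\mathcal M(\overline G)}|E_\lambda\varphi_n-\alpha|\to0,\qquad E_\lambda\varphi_n\to1\ \text{ for every }\lambda\in\mathcal L\setminus\mathcal M(\overline G).$$
*The same holds after arbitrary strictly increasing transformations of the margins.*

## 3 The limits of testability

Algorithm 1 ignores the missing edges inside a block. We now show that this is unavoidable. We take the setting most favourable to the statistician, where the data are exactly multivariate Pareto on the standardized scale. The obstruction is therefore unrelated to threshold choice or marginal estimation.

**Theorem 5.** *For every connected graph $G$, every $n$ and every test $\varphi_n$,*
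$$\sup_{\lambda\in\mathcal M(\overline G)}E_\lambda\varphi_n=\sup_{\lambda\in\mathcal M(G)}E_\lambda\varphi_n .$$
*The right-hand side is unchanged if $\lambda$ is required to be infinitely differentiable.*

**Example 2.** A cycle has a single block, and so does a rectangular grid with at least two rows and two columns. For these graphs, a test of level $\alpha$ has power at most $\alpha$ against every $\lambda\in\mathcal L$.

**Corollary 6.** *If $|C|\ge2$, a level $\alpha$ test of $A\perp_eB\mid C$ has power at most $\alpha$ against every $\lambda\in\mathcal L$. If $|C|=1$, there is a rank test with uniform asymptotic level $\alpha$ that is consistent against every alternative in $\mathcal L$.*

The first part is the extremal counterpart of the theorem of Shah and Peters (2020). The second part has no counterpart for ordinary conditional independence.

One might hope to do better by asking only for asymptotic level at each fixed null distribution. This does not restore consistency.

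**Theorem 7.** *Let $G$ be connected and not a block graph. Suppose that $\limsup_nE_\lambda\varphi_n\le\alpha$ for each $\lambda\in\mathcal M(G)$. Then for every $\beta>\alpha$ there is a $\lambda\in\mathcal M(\overline G)\setminus\mathcal M(G)$ with $\limsup_nE_\lambda\varphi_n\le\beta$.*

The proof is a category argument, in the topological tradition of Le Cam and Schwartz (1960) and Dembo and Peres (1994). Together, the results give the following classification.

**Theorem 8.** *Let $G$ be connected and $\alpha\in(0,1)$.*

*(a) There is a sequence of tests with uniform asymptotic level $\alpha$ on $\mathcal M(G)$ that is consistent against $\lambda$ if and only if $\lambda\notin\mathcal M(\overline G)$. One sequence of rank tests serves for all such $\lambda$.*

*(b) There is a sequence of tests with pointwise asymptotic level $\alpha$ on $\mathcal M(G)$ that is consistent against all of $\mathcal L\setminus\mathcal M(G)$ if and only if $G$ is a block graph.*

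*(c) The graph $\overline{G(\lambda)}$ has a rank-based estimator that is consistent at every $\lambda\in\mathcal L$. If $d\ge4$, no estimator of $G(\lambda)$ is consistent at every $\lambda\in\mathcal L$.*

Tests and estimators may be randomized throughout. In practical terms, the data can check whether a gauge separates two parts of a river network. Evidence for an individual edge inside a larger block must rest on further assumptions, such as a parametric family or a bound on the smoothness of $\lambda$. We do not study such restricted models, nor the finite-sample choice of $k$, $\sigma$ and the partitions.

## Appendix A: Proofs for the divergence test

**Proof of Proposition 1.** We may assume that $\lambda$ is standardized. The vertex $c_\ell$ separates $A_\ell$ from $B_\ell$ in $\overline G$, so $\lambda\in\mathcal M(\overline G)$ implies $H_0$.

Conversely, let $f_\ell$ be the density of $\log W^{c_\ell}_{A_\ell}$ and put $\eta_\ell=z_{A_\ell}-z_{c_\ell}\mathbf 1$. Then $\lambda_{\{c_\ell\}}=e^{-z_{c_\ell}}$ and $\lambda_{Q_\ell}=e^{-z_{c_\ell}}f_\ell(\eta_\ell)$. The $\ell$th statement in (2) therefore reads $\lambda_{V_\ell}=\lambda_{V_{\ell-1}}f_\ell(\eta_\ell)$. By induction,
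$$\lambda(z)=e^{-z_{c_1}}\prod_{\ell=1}^mf_\ell(\eta_\ell)\quad\text{almost everywhere}.\tag{5}$$
If $v$ and $w$ lie in no common block, no factor involves both $z_v$ and $z_w$. Then (1) holds almost everywhere, and by continuity everywhere. ∎

In the proofs of Theorems 2 and 3 we condition on the shifts $\tau$. The unconditional statements follow by dominated convergence.

Put $U_{ij}=n/(kX_{ij})$, which is uniform on $(0,n/k)$. By Assumption 1, the measures $\mu_n=(n/k)P(U_1\in\cdot)$ converge vaguely on $[0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$ to the image $\mu$ of $\nu$ under $x\mapsto u=1/x$. Let $\mu^c$ be the restriction of $\mu$ to $\{u_c<1\}$. Under this probability measure, $u_c$ is uniform and independent of $W=W^c$, and
$$u_j=u_c/W_j,\qquad S_j=\frac{u_c}{u_c+u_j}=\frac{W_j}{1+W_j}.\tag{6}$$
The angle $S$ is a $\mu^c$-almost everywhere continuous function of $u$, and $\mu(u_j=x)=0$ for every finite $x$.

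For a bounded measurable function $H$, write $H^*(s)=EH(s+\xi_1)$. This Gaussian convolution has bounded derivatives of all orders. The functions $f_a=1_{E_a}^*$ and $g_b=1_{E'_b}^*$ are positive, so
$$p_{ab}=\int f_a(S_A)g_b(S_B)\,d\mu^c>0.$$
Under $H_0$ we have $p_{ab}=p_{a\cdot}p_{\cdot b}$. Let $1_{ab}$ be the indicator of $E_a\times E'_b$, and put
$$H_{ab}(s)=\{1_{E_a}(s_A)-p_{a\cdot}\}\{1_{E'_b}(s_B)-p_{\cdot b}\}.$$
Then $H_{ab}^*=(f_a-p_{a\cdot})(g_b-p_{\cdot b})$, and both factors are centred under $\mu^c$.

**Proof of Theorem 2.** *Step 1: the random threshold.* This step parallels the known-margins argument of Engelke et al. (2026). Let $t_n$ be the $(k+1)$th smallest of the $U_{ic}$. Then $\mathcal I=\{i:U_{ic}<t_n\}$ and $t_n=1+O_P(k^{-1/2})$. Define
$$Z_n(H,t)=k^{-1/2}\sum_{i=1}^n\Big[1\{U_{ic}<t\}H(S_i+\xi_i)-E\,1\{U_{ic}<t\}H(S_i+\xi_i)\Big]$$
and $p_{n,ab}(t)=E\{1_{ab}(S_1+\xi_1)\mid U_{1c}<t\}$. We have
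$$p^\circ_{ab}=t_np_{n,ab}(t_n)+k^{-1/2}Z_n(1_{ab},t_n),\qquad 1=t_n+k^{-1/2}Z_n(1,t_n).$$
Since $p_{n,ab}(1)\to p_{ab}$ and $|tp_{n,ab}(t)-p_{n,ab}(1)|\le|t-1|$, we get $p_{n,ab}(t_n)\stackrel P\to p_{ab}$.

For fixed $M$, the number of observations with $|U_{ic}-1|\le Mk^{-1/2}$ is binomial with mean $2M\sqrt k$. Given this number, these observations are independent and identically distributed. By the Dvoretzky–Kiefer–Wolfowitz inequality, the oscillation of $Z_n(1_{ab},\cdot)$ on this window is $O_P(k^{-1/4})$. Hence
$$\sqrt k\{p^\circ_{ab}-p_{n,ab}(t_n)\}=Z_n(1_{ab},1)-p_{ab}Z_n(1,1)+o_P(1).\tag{7}$$
The right-hand side is $O_P(1)$. In particular, $p^\circ_{ab}\stackrel P\to p_{ab}$.

*Step 2: the null limit.* The difference $p_{n,ab}(t)-p_{n,a\cdot}(t)p_{n,\cdot b}(t)$ is the conditional covariance of the Lipschitz functions $f_a(S_A)$ and $g_b(S_B)$. It is thus $O(\delta_n/\sqrt k)$, uniformly in $t\le2$. Linearizing the map $p\mapsto p_{ab}-p_{a\cdot}p_{\cdot b}$ in (7) gives, under $H_0$,
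$$\sqrt k(p^\circ_{ab}-q^\circ_{ab})=Z_n(H_{ab},1)+O_P(\delta_n)+o_P(1).\tag{8}$$

Restore the index $\ell$. The summands of $Z_n^\ell(H^\ell_{ab},1)$ are $O(k^{-1/2})$. By the Lindeberg theorem these variables are jointly asymptotically normal over all $\ell,a,b$. Within one table, $H_0$ gives the limiting covariances
$$(p_{a\cdot}1\{a=a'\}-p_{a\cdot}p_{a'\cdot})\,(p_{\cdot b}1\{b=b'\}-p_{\cdot b}p_{\cdot b'}).\tag{9}$$
For $\ell'<\ell$ the noises are independent, and the limiting covariance is
$$\int (H^\ell_{ab})^*(S^\ell)\,(H^{\ell'}_{a'b'})^*(S^{\ell'})\,1\{u_{c_{\ell'}}<1\}\,d\mu^{c_\ell}.$$
The integrand contains the centred factor $f^\ell_a(S^\ell_{A_\ell})-p^\ell_{a\cdot}$. All other factors depend only on $u_{V_{\ell-1}}$, which by (6) is a function of $(u_{c_\ell},W^{c_\ell}_{B_\ell})$. Under $H_0$ this pair is independent of $W^{c_\ell}_{A_\ell}$, so the integral vanishes.

If $\delta_n=O(1)$, a Taylor expansion of the logarithm gives
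$$T_n^\circ=\sum_{\ell=2}^m\sum_{a,b}\frac{k(p^{\circ\ell}_{ab}-q^{\circ\ell}_{ab})^2}{p^\ell_{a\cdot}p^\ell_{\cdot b}}+o_P(1).\tag{10}$$
After division of the $(a,b)$ coordinate by $(p_{a\cdot}p_{\cdot b})^{1/2}$, the matrix (9) is an orthogonal projection of rank $(K_\ell-1)(K'_\ell-1)$. Together with (8), this proves (a).

*Step 3: consistency.* Suppose that $W_A$ and $W_B$ are dependent for some $\ell$. By (6), so are $S_A$ and $S_B$ under $\mu^c$. The vectors $S_A+\sigma\zeta_A$ and $S_B+\sigma\zeta_B$ are then dependent too, since Gaussian characteristic functions do not vanish. Their joint distribution function therefore does not factorize.

Because $E_1$ and $E_1'$ are orthants, this means that $p_{11}-p_{1\cdot}p_{\cdot1}$, as a function of $\tau\in\mathbb R^{A\cup B}$, is not identically zero. This function is real analytic, because $S$ is bounded and the normal distribution function is entire. Its zeros form a Lebesgue null set. For almost every $\tau$, the limit of $T^\circ_n/k$ given by Step 1 is thus positive. ∎

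For Theorem 3 we first bound the rank errors $\varepsilon_{ij}=\log\{R_{ij}/(kU_{ij})\}$. Write $e_j(r)$ for the value of $\varepsilon_{ij}$ at the observation with $R_{ij}=r$. Let $\rho(x)=\max(x^{-5/8},x^{-3/8})$, which is decreasing.

**Lemma 9.** *For each $j$,*
$$\max_{1\le r\le n}\frac{\sqrt k\,|e_j(r)|}{\rho(r/k)}=O_P(1).$$
*On every compact subinterval of $(0,\infty)$, the process $x\mapsto\sqrt k\,e_j(\lceil kx\rceil)$ converges weakly to a process with continuous paths.*

**Proof.** Let $\Gamma_r$ be the partial sums of independent standard exponential variables. Jointly in $r$,
$$e_j(r)\stackrel d=\log(\Gamma_{n+1}/n)-\log(\Gamma_r/r).$$
The first term is $O_P(n^{-1/2})$, and $(k/n)^{1/2}\le(k/r)^{1/2}\le\rho(r/k)$.

Since $\inf_r\Gamma_r/r>0$ almost surely, $|\log(\Gamma_r/r)|$ is at most a finite random multiple of $|\Gamma_r-r|/r$. For $s\in\mathbb Z$, Kolmogorov's inequality gives
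$$P\Big\{\sqrt k\,|\Gamma_r-r|/r>M\rho(r/k)\text{ for some }2^sk\le r<2^{s+1}k\Big\}\le 4M^{-2}2^{-|s|/4}.$$
Summing over $s$ proves the first claim. The second follows from Donsker's theorem and $k/n\to0$. ∎

The next result contains the cancellation of the rank effect.

**Proposition 10.** *Let Assumption 1 hold. For bounded measurable $H$, put*
$$\mathcal R_n(H)=k^{-1/2}\sum_{i\in\mathcal I}\{H(\hat S_i+\xi_i)-H(S_i+\xi_i)\}.$$
*Then $\mathcal R_n(H)=O_P(1)$. If $\nu$ satisfies $H_0$, then $\mathcal R_n(H_{ab})=o_P(1)$.*

**Proof.** For each $j$, the $k$ ranks $R_{ij}$ with $i\in\mathcal I$ are distinct. Since $\rho$ is decreasing, Lemma 9 gives
$$\sum_{i\in\mathcal I}|\varepsilon_{ij}|\le\frac{O_P(1)}{\sqrt k}\sum_{r\le k}\rho(r/k)=O_P(k^{1/2}),\qquad \sum_{i\in\mathcal I}\varepsilon_{ij}^2\le\frac{O_P(1)}k\sum_{r\le k}\rho(r/k)^2=O_P(k^{1/4}).\tag{11}$$

*Step 1: averaging over the noise.* Given the data, the summands of $\mathcal R_n(H)$ are independent with means $H^*(\hat S_i)-H^*(S_i)$. Their variances are at most $\gamma(\|\hat S_i-S_i\|_\infty)$, where
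$$\gamma(r)=\sup\big\{E|H(s+\xi_1)-H(s'+\xi_1)|^2:\ s,s'\in[0,1]^{A\cup B},\ \|s-s'\|_\infty\le r\big\}.$$
The function $\gamma$ is bounded, and $\gamma(0+)=0$ by continuity of translations in $L^1_{\rm loc}$. Since $|\hat S_{ij}-S_{ij}|\le|\varepsilon_{ij}|+|\varepsilon_{ic}|$, (11) shows that the conditional variance of $\mathcal R_n(H)$ tends to zero in probability. We may therefore replace each summand by its conditional mean.

*Step 2: linearization.* As a function of $\log u$, the quantity $H^*(S)$ has bounded first and second derivatives. Its first derivatives are $\psi_j(S)$, where
$$\psi_j(s)=-s_j(1-s_j)\,\partial_jH^*(s)\quad(j\in A\cup B),\qquad\psi_c=-\sum_{j\in A\cup B}\psi_j .$$
Taylor's formula and the second bound in (11) yield
$$\mathcal R_n(H)=\sum_{j\in A\cup B\cup\{c\}}\ \frac1k\sum_{i\in\mathcal I}\psi_j(\hat S_i)\,\sqrt k\,e_j(R_{ij})+o_P(1).\tag{12}$$
By the first bound in (11), this is $O_P(1)$.

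*Step 3: cancellation.* The measure $k^{-1}\sum_i1\{U_{ic}<1\}\delta_{U_i}$ converges weakly to $\mu^c$ in probability, by Chebyshev's inequality. Replacing its index set by $\mathcal I$ changes $O_P(\sqrt k)$ terms. By (11), the empirical law of the points $R_i/k$, $i\in\mathcal I$, has the same limit on $[0,\infty]^d$. Thus, for every interval $J$ with endpoints in $(0,\infty)$,
$$\frac1k\sum_{i\in\mathcal I}\psi_j(\hat S_i)1\{R_{ij}/k\in J\}\stackrel P\to\int\psi_j(S)1\{u_j\in J\}\,d\mu^c.\tag{13}$$

Now let $H=H_{ab}$ and assume $H_0$. For $j\in A$, the function $\psi_j(S)$ is a function of $W_A$ times the centred factor $g_b(S_B)-p_{\cdot b}$. It is therefore orthogonal to every bounded function of $(u_c,W_A)$. By (6), these include $1\{u_j\in J\}$ and $1\{u_c\in J\}$. The symmetric statement holds for $j\in B$. Hence the limit in (13) is zero for every $j\in A\cup B$, and also for $j=c$.

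Fix $\epsilon\in(0,1)$. By Lemma 9, the terms of (12) with $R_{ij}/k\notin[\epsilon,1/\epsilon)$ contribute at most $O_P(1)\epsilon^{3/8}$, where the $O_P(1)$ factor does not depend on $\epsilon$. Partition $[\epsilon,1/\epsilon)$ into finitely many intervals. On each of them, replace $\sqrt k\,e_j(\lceil kx\rceil)$ by its value at the left endpoint. These values are $O_P(1)$, so by (13) the resulting sum is $o_P(1)$. The replacement error is at most $\|\psi_j\|_\infty$ times the modulus of continuity of the process in Lemma 9 at the mesh of the partition. Let $n\to\infty$, then let the mesh tend to zero, and finally let $\epsilon\to0$. ∎

**Proof of Theorem 3.** We have $\sqrt k(\hat p_{ab}-p^\circ_{ab})=\mathcal R_n(1_{ab})=O_P(1)$. Thus $\hat p_{ab}\stackrel P\to p_{ab}$, which gives (b). Since $\mathcal R_n$ is linear and vanishes on constants,
$$\sqrt k\{(\hat p_{ab}-\hat q_{ab})-(p^\circ_{ab}-q^\circ_{ab})\}=\mathcal R_n(H_{ab})+o_P(1).$$
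Under $H_0$ this is $o_P(1)$. If also $\delta_n=O(1)$, then (8) and the expansion (10), applied to both statistics, give $\hat T_n-T^\circ_n=o_P(1)$. Statement (a) follows. ∎

**Proof of Corollary 4.** Let $Y\sim P_\lambda$ have exponent measure $\nu_\lambda$, and put $\vartheta=\nu_\lambda(\max_jx_j>1)\in[1,d]$. The standardized margins satisfy $X_j=\vartheta Y_j$ if $Y_j\ge1$, and $X_j\le\vartheta$ otherwise. Hence, for non-empty $I\subset V$,
$$(n/k)P\{(k/n)X_j>y_j,\ j\in I\}=\nu_\lambda(x_j>y_j,\ j\in I)\qquad\text{if }\min_{j\in I}y_j\ge dk/n.\tag{14}$$
For fixed $\lambda$ this gives Assumption 1. Consistency follows from Proposition 1 and Theorem 3.

Let $\lambda\in\mathcal M(\overline G)$, and condition on $X_c>x\ge d$. Then $Y=Y_cW$, with $Y_c$, $W_A$ and $W_B$ independent. Thus $S_A$ and $S_B$ are conditionally independent given $Y_c$. Moreover, $S_j=W_j/(1+W_j)$ if $Y_j\ge1$, and otherwise both quantities lie in $[0,d/x]$. For 1-Lipschitz $f$ and $g$, the variables $E\{f(S_A)\mid Y_c\}$ and $E\{g(S_B)\mid Y_c\}$ are therefore within $d/x$ of constants. It follows that $\Delta_\ell(x)\le d^2/x^2$, and so $\delta_n\le4d^2k^{5/2}/n^2\to0$, uniformly in $\lambda$.

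Take any sequence $\lambda_n\in\mathcal M(\overline G)$. The angular measures on the unit simplex all have mass $d$. Every subsequence thus has a further subsequence along which $\nu_{\lambda_n}$ converges vaguely to an exponent measure $\nu$. The extremal functions converge in law, and independence is preserved in the limit, so $\nu$ satisfies $H_0$. By (14), Assumption 1 holds along this subsequence. Theorem 3 gives $E_{\lambda_n}\varphi_n\to\alpha$, which proves the uniform statement. Strictly increasing transformations do not change the ranks. ∎

## Appendix B: Proofs for the limits of testability

Write $\mathbb T=\mathbb R/\mathbb Z$. The second part of the next lemma says that a fixed test cannot tell fast oscillations from unobserved uniform phases.

**Lemma 11.** *Fix $n$ and a test $\varphi_n$.*

*(a) If $\lambda_r,\lambda\in\mathcal L$ and $\int_L|\lambda_r-\lambda|\to0$, then $E_{\lambda_r}\varphi_n\to E_\lambda\varphi_n$.*

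*(b) Let $F$ be positive and continuous on $\mathbb R^d\times\mathbb T^d$. Suppose that $F(z+t\mathbf 1,\theta+s\mathbf 1)=e^{-t}F(z,\theta)$ for all $s,t$, and that $\int_L\sup_\theta F(z,\theta)\,dz<\infty$. Put*
$$\lambda_\omega(z)=F(z,\omega z),\qquad\bar\lambda(z)=\int_{\mathbb T^d}F(z,\theta)\,d\theta .$$
*Then $\lambda_\omega,\bar\lambda\in\mathcal L$, and $E_{\lambda_\omega}\varphi_n\to E_{\bar\lambda}\varphi_n$ as $\omega\to\infty$.*

**Proof.** Regard $\varphi_n$ as a function of the logarithms of the observations, and extend it by zero outside $L^n$. With $h=h(\lambda)$,
$$E_\lambda\varphi_n=\frac{\int\varphi_n(z_1-h,\dots,z_n-h)\prod_{i=1}^n\lambda(z_i)\,dz_i}{\big\{\int1_L(z-h)\lambda(z)\,dz\big\}^n}.\tag{15}$$
The denominator is at least one. For $h$ in a bounded set, all integrals run over powers of a fixed translate $L-t\mathbf 1$. By homogeneity, integrability and $L^1$ convergence extend from $L$ to this translate. Translates of a bounded measurable function depend continuously on $h$ in $L^1_{\rm loc}$, and hence in $L^1$ of any integrable weight. In (a) we have $h(\lambda_r)\to h(\lambda)$, so the claim follows.

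In (b), membership in $\mathcal L$ is immediate. We use Fejér's classical averaging principle. If $\Psi(z,\theta)$ is measurable in $z\in\mathbb R^N$, continuous in $\theta\in\mathbb T^N$, and $\int\sup_\theta|\Psi|\,dz<\infty$, then
$$\int\Psi(z,\omega z)\,dz\to\iint\Psi(z,\theta)\,d\theta\,dz.\tag{16}$$
For trigonometric polynomials in $\theta$, this is the Riemann–Lebesgue lemma. The general case follows by taking Fejér means in $\theta$ and using dominated convergence.

By (16), $h(\lambda_\omega)\to h(\bar\lambda)$. Since $\lambda_\omega\le\sup_\theta F(\cdot,\theta)$, we may replace $h(\lambda_\omega)$ by $h(\bar\lambda)$ in both integrals of (15) with error $o(1)$. Now apply (16), with $N=nd$ in the numerator and $N=d$ in the denominator. ∎

The next lemma is where the blocks enter. We use that two distinct edges of a block lie on a common cycle (Diestel, 2017, Section 3.1).

**Lemma 12.** *Let a block have vertex set $Q$ and arbitrarily oriented edges $e=(v,w)$, and let $M\ge1$. There are smooth functions $\kappa_{e,r}:\mathbb T\to[0,\infty)$, $r=1,\dots,M$, such that for every labelling $e\mapsto r(e)\in\{1,\dots,M\}$,*
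$$\int_{\mathbb T^Q}\prod_{e=(v,w)}\kappa_{e,r(e)}(\theta_v-\theta_w)\,d\theta=\begin{cases}1&\text{if the labelling is constant},\\0&\text{otherwise}.\end{cases}$$

**Proof.** Choose real numbers $t_{r,v}$, for $r\le M$ and $v\in Q$, which together with $1$ are linearly independent over the rationals. Let $\kappa\ge0$ be smooth and even, with $\kappa(0)>0$ and support within distance $\epsilon$ of $0$. Put
$$\kappa_{e,r}(s)=\kappa(s-t_{r,v}+t_{r,w}).$$
For the constant label $r$, the substitution $\theta_v\mapsto\theta_v+t_{r,v}$ shows that the integral is positive and does not depend on $r$. We rescale $\kappa$ to make it one.

A non-constant labelling is non-constant on some cycle $v_0,v_1,\dots,v_q=v_0$. Let $r_i$ be the label of the edge between $v_{i-1}$ and $v_i$, with $r_{q+1}=r_1$. The differences $\theta_{v_i}-\theta_{v_{i-1}}$ sum to zero. If the integrand is non-zero somewhere, then
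$$\sum_{i=1}^q(t_{r_i,v_i}-t_{r_i,v_{i-1}})=\sum_{i=1}^q(t_{r_i,v_i}-t_{r_{i+1},v_i})$$
must be within $d\epsilon$ of an integer. The vertices $v_1,\dots,v_q$ are distinct and $r_i\ne r_{i+1}$ for some $i$, so this sum is irrational. There are finitely many cycles and labellings. For small $\epsilon$, the integrand therefore vanishes for every non-constant labelling. ∎

**Proof of Theorem 5.** Let $\alpha$ be the supremum of $E_\lambda\varphi_n$ over the infinitely differentiable $\lambda\in\mathcal M(G)$. Take a standardized $\lambda\in\mathcal M(\overline G)$. We must show that $E_\lambda\varphi_n\le\alpha$.

*Step 1: reduction to mixtures.* Write $\lambda$ as in (5), and use the coordinates $(z_{c_1},\eta_1,\dots,\eta_m)$. Integrating $e^{-z_{c_1}}1_L(z)$ over $z_{c_1}$ gives
$$\max_je^{z_j-z_{c_1}}\le\prod_{\ell=1}^m\Big(1+\sum_{j\in A_\ell}e^{\eta_{\ell j}}\Big).$$
Hence the right-hand side of (5), as an element of $L^1(L)$, depends continuously on the $f_\ell$ in the norms $\int|f(\eta)|(1+\sum_je^{\eta_j})\,d\eta$. Each $f_\ell$ has finite norm, because $EW_j^{c_\ell}\le1$.

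Choose a spanning tree of each block of $G$. The differences $z_v-z_w$ along its edges are linear coordinates for $\eta_\ell$. Finite mixtures of isotropic Gaussian densities in these coordinates approximate $f_\ell$ in the above norm: truncate, convolve with a narrow Gaussian density, and discretize the mixing measure. By Lemma 11(a), we may therefore assume that $\lambda$, no longer necessarily standardized, has the form (5) with
$$f_\ell(\eta_\ell)=\sum_{r=1}^{M}\ \prod_{e=(v,w)\text{ in block }\ell}a_{e,r}(z_v-z_w).$$
Here $a_{e,r}$ is a positive multiple of a Gaussian density if $e$ is in the spanning tree, and $a_{e,r}=1$ otherwise.

*Step 2: hiding the mixture label.* Take the functions $\kappa_{e,r}$ of Lemma 12 in each block. For $\epsilon\in[0,1]$, put
$$F_\epsilon(z,\theta)=e^{-z_{c_1}}\prod_{e=(v,w)\text{ in }G}\ \sum_{r=1}^Ma_{e,r}(z_v-z_w)\{\kappa_{e,r}(\theta_v-\theta_w)+\epsilon\}.$$
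The spanning trees of the blocks together form a spanning tree of $G$. The Gaussian factors therefore give $\int_L\sup_\theta F_1\,dz<\infty$, and Lemma 11(b) applies to $F_\epsilon$ for $\epsilon>0$.

Apart from $e^{-z_{c_1}}$, each factor of $F_\epsilon(z,\omega z)$ depends on a single edge of $G$. This function is thus a smooth member of $\mathcal M(G)$ for every $\omega$. Consequently, $\bar\lambda_\epsilon=\int F_\epsilon\,d\theta$ satisfies $E_{\bar\lambda_\epsilon}\varphi_n\le\alpha$.

As $\epsilon\downarrow0$, dominated convergence gives $\bar\lambda_\epsilon\to\int F_0\,d\theta$ in $L^1(L)$. For uniform $\theta$, the vectors $(\theta_j-\theta_{c_\ell})_{j\in A_\ell}$ are independent over $\ell$, so this integral factorizes over the blocks. Expand the product of sums within each block. By Lemma 12 only the constant labellings survive, and they sum to $f_\ell(\eta_\ell)$. Thus $\int F_0\,d\theta=\lambda$, and Lemma 11(a) gives $E_\lambda\varphi_n\le\alpha$. ∎

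**Proof of Corollary 6.** Let $G$ be the union of the complete graphs on $A\cup C$ and on $V\setminus A$. Every member of $\mathcal M(G)$ satisfies $A\perp_eB\mid C$. If $|C|\ge2$, then $G$ has no cut vertex. Hence $\mathcal M(\overline G)=\mathcal L$, and Theorem 5 applies.

If $C=\{c\}$, use the single table for $(A,B,c)$. The proofs of Theorems 2 and 3 and of Corollary 4 apply to this table unchanged. ∎

**Proof of Theorem 7.** Fix $\lambda_0\in\mathcal M(G)$. For example, take $e^{-z_1}$ times a product of Gaussian densities of the differences along a spanning tree. Let $\mathcal B$ be the space of bounded continuous functions $g$ on $\mathbb R^d$ such that $g(z+t\mathbf 1)=g(z)$ and
$$g(z)+g(z^{vw})=g(z^v)+g(z^w)\quad\text{for all }z,z'\text{ and all non-adjacent }v,w .$$
This is a Banach space under the supremum norm, and $\lambda_0e^g\in\mathcal M(G)$ for all $g\in\mathcal B$. The sets
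$$\mathcal B_N=\{g\in\mathcal B:E_{\lambda_0e^g}\varphi_n\le\beta\text{ for all }n\ge N\}$$
are closed by Lemma 11(a), and they cover $\mathcal B$ by assumption. By Baire's theorem, some $\mathcal B_N$ contains a ball around some $g_0$.

Since $G$ is not a block graph, some block contains two non-adjacent vertices $v_*$ and $w_*$. They lie on a common cycle $\mathcal C$, of length $q$ say. For $0<\epsilon\le1/2$, put
$$F(z,\theta)=\lambda_0(z)e^{g_0(z)}\prod_{(v,w)\in\mathcal C}\Big[1+\epsilon\, e^{-(z_v-z_w)^2}\cos\{2\pi(\theta_v-\theta_w)\}\Big].$$
At $\theta=\omega z$, the logarithm of the product belongs to $\mathcal B$ and has norm at most $2q\epsilon$, whatever the value of $\omega$. For small $\epsilon$, we thus have $E_{\lambda_\omega}\varphi_n\le\beta$ for all $\omega$ and all $n\ge N$. Applying Lemma 11(b) for each $n$ gives $E_{\bar\lambda}\varphi_n\le\beta$ for all $n\ge N$.

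It remains to identify $\bar\lambda$. The phase differences along a proper subset of the edges of $\mathcal C$ are independent and uniform. The product of all $q$ cosines has mean $2^{1-q}$. Hence
$$\bar\lambda(z)=\lambda_0(z)e^{g_0(z)}\{1+\epsilon'e^{-\Phi(z)}\},\qquad\epsilon'=2^{1-q}\epsilon^q,\quad\Phi(z)=\sum_{(v,w)\in\mathcal C}(z_v-z_w)^2 .$$
The last factor involves only one block, so $\bar\lambda\in\mathcal M(\overline G)$. On the other hand, $\partial_{v_*}\partial_{w_*}\Phi=0$, and therefore
$$\partial_{v_*}\partial_{w_*}\log(1+\epsilon'e^{-\Phi})=\frac{\epsilon'e^{-\Phi}\,\partial_{v_*}\Phi\,\partial_{w_*}\Phi}{(1+\epsilon'e^{-\Phi})^2}.$$
This is not identically zero. The last factor thus violates (1) for $(v_*,w_*)$, while $\lambda_0e^{g_0}$ satisfies it. Hence $\bar\lambda\notin\mathcal M(G)$. ∎

**Proof of Theorem 8.** Part (a) follows from Corollary 4 and Theorem 5. Part (b) follows from Corollary 4 and from Theorem 7 with $\beta\in(\alpha,1)$. If $G$ has one block, the constant test $\alpha$ takes the place of Algorithm 1.

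For (c), take $k=\lfloor\sqrt n\rfloor$. For each $c\in V$ and each partition of $V\setminus\{c\}$ into non-empty sets $A$ and $B$, compute the divergence (4). Accept the triple $(A,B,c)$ if its divergence is at most $k^{-1/2}$. By Theorem 3 and the proof of Corollary 4, the divergence is $O_P(1/k)$ if $A\perp_eB\mid\{c\}$, and it has an almost surely positive limit otherwise. Since $A\cup B\cup\{c\}=V$, this conditional independence holds exactly when $G(\lambda)$ has no edge between $A$ and $B$.

Join two vertices unless some accepted triple puts one in $A$ and the other in $B$. Two vertices of a connected graph share a block exactly when no third vertex separates them. The estimated graph therefore equals $\overline{G(\lambda)}$ with probability tending to one.

Finally, let $d\ge4$, and suppose that an estimator $\hat G_n$ were consistent for $G(\lambda)$ at every $\lambda\in\mathcal L$. Let $G$ be the cycle on $d$ vertices, which is not a block graph. The test that rejects when $\hat G_n\not\subset G$ would have rejection probability tending to zero on $\mathcal M(G)$ and to one elsewhere. This contradicts Theorem 7. ∎
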